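\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\idty}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}

\title{The thermodynamic limit of irreversible quantum dynamics
by induction on the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nachtergaele, Vershynina and
Zagrebnov that a quantum lattice system with a time-dependent, spatially
decaying Lindblad generator has a dynamics in infinite volume. Their
Lieb-Robinson bound is obtained along the way, with the same velocity.

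The Lieb-Robinson bound in a smaller volume controls the effect of enlarging
that volume, and this control gives the Lieb-Robinson bound in the larger
one. Both estimates therefore follow from one induction on the number of
sites. No series expansion, sum over paths or Gronwall inequality is used
to derive them.
\end{abstract}

\section{Introduction}

\subsection{Introduction}

An open quantum system on a lattice is specified by local terms, which
generate an evolution $\gamma^\Lambda_{t,s}$ in each finite volume $\Lambda$.
To speak of the infinite system, one has to show that
$\gamma^\Lambda_{t,s}(B)$ converges for every local observable $B$ as
$\Lambda$ grows.

The usual tool is the propagation estimate of Lieb and Robinson \cite{LR};
see \cite{NOS} for its use in the Hamiltonian case. Hastings \cite{H} proved
such an estimate for classical Markov processes, and Poulin \cite{P} for
Lindblad generators of finite range. Nachtergaele, Vershynina and Zagrebnov
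\cite{NVZ} allowed time dependence and infinite range, and deduced the
thermodynamic limit. This is the main theorem of Vershynina's dissertation
\cite[Theorem~5]{V}. The cavity model in the last chapter of \cite{V} is a
separate subject and is not considered here.

The proof in \cite{NVZ,V} starts from an integral inequality for
$\|\cK\gamma^\Lambda_{t,s}(B)\|$, where $\cK$ is a local map. One takes a
supremum over $\cK$, iterates infinitely often, and estimates the resulting
sums over chains of sets. A second Duhamel formula and a second lattice sum
then compare two volumes. The truncation estimate of Barthel and Kliesch
\cite{BK} is obtained in the same order.

The work closest to ours is the adaptive Dyson expansion of Rubiliani, Wesle
and Wessel \cite{RWW}. For Hamiltonians the expansion is due to Chen and
Lucas \cite{CL}, with a simpler derivation by McDonough, Lemm and Lucas
\cite[Appendix~A.3]{MLL}. In \cite{MLL,RWW} Duhamel's formula is applied
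repeatedly, with more terms deleted from the generator each time. This gives
an exact sum over self-avoiding paths of sets, which is estimated in a second
step.

We use the same comparison with a smaller system. Our contribution is to make
the final estimate the induction hypothesis, so that no expansion has to be
constructed or summed. The intermediate statement in this induction is the
Cauchy estimate for the finite-volume dynamics, so the thermodynamic limit
needs no further estimate. We do not recover the exact path expansion, which
carries finer information.

\subsection{Summary of the main results}

Section~\ref{sec:finite} shows that the finite-volume evolutions are
completely positive contractions. In Section~\ref{sec:LR} we attach to an
observable $B$ of norm one, supported in $Y$, explicit weights $p_x(t)$ that
are summable over the lattice, and we prove
\[
\|\gamma^\Lambda_{t,s}(B)-\gamma^{\Lambda'}_{t,s}(B)\|
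\le\sum_{x\in\Lambda\setminus\Lambda'}p_x(t),
\qquad Y\subset\Lambda'\subset\Lambda .
\]
The choice $\Lambda'=\Lambda\setminus X$ gives the Lieb-Robinson bound for
maps acting on $X$. In Section~\ref{sec:limit} we let $\Lambda'$ grow and
obtain the thermodynamic limit. The hypotheses on the model are those of
\cite{V}. In particular, the sites may have infinite dimension, and a local
term may contain infinitely many Lindblad operators.

\section{Preliminaries}

\subsection{Quantum systems}

Let $(\Gamma,d)$ be a countable metric space, and let
$F:[0,\infty)\to(0,\infty)$ be non-increasing with
\[
\|F\|:=\sup_{x}\sum_{y\in\Gamma}F(d(x,y))<\infty,\qquad
C:=\sup_{x,y}\sum_{z\in\Gamma}\frac{F(d(x,z))F(d(z,y))}{F(d(x,y))}<\infty .
\]
For $\mu>0$ put $F_\mu(x,y)=e^{-\mu d(x,y)}F(d(x,y))$, and let $C_\mu$ be the
smallest constant such that
\begin{equation}\label{conv}
\sum_{z\in\Gamma}F_\mu(x,z)F_\mu(z,y)\le C_\mu F_\mu(x,y),
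\qquad x,y\in\Gamma .
\end{equation}
The triangle inequality gives $C_\mu\le C$. We abbreviate
$D(X,Y)=\sum_{x\in X}\sum_{y\in Y}F_\mu(x,y)$.

Each site $x$ carries a Hilbert space $\cH_x$. A finite set
$\Lambda\subset\Gamma$ has the algebra
$\cA_\Lambda=\bigotimes_{x\in\Lambda}\cB(\cH_x)$. In infinite dimension this
may be read as the spatial $C^*$-tensor product or as
$\cB(\bigotimes_{x\in\Lambda}\cH_x)$; the proofs are the same. These algebras
are nested by tensoring with $\idty$, and $\cA_\Gamma$ is the norm completion
of their union.

Let $X$ be finite. A linear map $\cK$ on $\cA_X$ is \emph{completely bounded}
if $\|\cK\|_\cb:=\sup_n\|\cK\otimes\id_{M_n}\|$ is finite, and
\emph{completely positive} if every $\cK\otimes\id_{M_n}$ is positive. As
usual, a completely bounded map acts on the larger algebras, including
$\cA_\Gamma$, as $\cK\otimes\id$. This extension has norm at most
$\|\cK\|_\cb$ and respects sums, products and complete positivity. We denote
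it by $\cK$ again.

Let $\cB_X$ be the space of completely bounded maps on $\cA_X$ with
$\cK(\idty)=0$. Since $(\cK\otimes\id)(\idty\otimes A)=\cK(\idty)\otimes A$,
we have
\begin{equation}\label{local}
\cK(A)=0\qquad\text{if }\cK\in\cB_X,\ A\in\cA_W,\ X\cap W=\emptyset .
\end{equation}

We use two standard facts about unital $C^*$-algebras. The first is the
Russo-Dye theorem \cite{RD}: the closed unit ball is the closed convex hull
of the unitaries. The second is that a unit preserving linear contraction
$\gamma$ is positive. Indeed, for every state $\omega$ we have
$\|\omega\circ\gamma\|=\omega(\gamma(\idty))=1$, so $\omega\circ\gamma$ is a
state.

\subsection{Dynamics of quantum systems}\label{sec:ode}

Let $\cL(t)$, $t\in[0,T]$, be a norm-continuous family of bounded operators
on a Banach space. By the elementary theory of linear differential equations,
the problem
\begin{equation}\label{ode}
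\frac{d}{dt}\gamma_{t,s}=\cL(t)\gamma_{t,s},\qquad\gamma_{s,s}=\id,
\qquad 0\le s\le t\le T,
\end{equation}
has a unique solution. It is norm-continuous in $(t,s)$, and it is a
\emph{cocycle}: $\gamma_{t,r}\gamma_{r,s}=\gamma_{t,s}$ for $s\le r\le t$.
If $f'(t)=\cL(t)f(t)+R(t)$ with $R$ continuous and $f(s)=0$, then Duhamel's
formula reads
\begin{equation}\label{duhamel}
f(t)=\int_s^t\gamma_{t,r}R(r)\,dr .
\end{equation}

\section{Lieb-Robinson bounds and the thermodynamic limit}

\subsection{Set up}

For each finite $Z\subset\Gamma$ and each $t\ge0$ we are given
$\Phi(t,Z)=\Phi(t,Z)^*$ and $L_a=L_a(t,Z)$ in $\cA_Z$. They define
\[
\Psi_Z(t)(A)=i[\Phi(t,Z),A]
+\sum_{a=1}^{N(Z)}\Bigl(L_a^*AL_a-\tfrac12L_a^*L_aA-\tfrac12AL_a^*L_a\Bigr).
\]
If $N(Z)=\infty$, the series is required to converge strongly and to define a
completely bounded map on $\cA_Z$. Thus $\Psi_Z(t)\in\cB_Z$. The generator in
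a finite volume $\Lambda$ is $\cL_\Lambda(t)=\sum_{Z\subset\Lambda}\Psi_Z(t)$.

\begin{assumption}\label{ass}
For each finite $\Lambda$, the map $t\mapsto\cL_\Lambda(t)$ is continuous in
the operator norm on $\cA_\Lambda$. Moreover, for some $\mu>0$ and all
$t\ge0$,
\begin{equation}\label{decay}
\|\Psi\|_{t,\mu}:=\sup_{r\in[0,t]}\ \sup_{x,y\in\Gamma}\
\sum_{Z\ni x,y}\frac{\|\Psi_Z(r)\|_\cb}{F_\mu(x,y)}<\infty .
\end{equation}
\end{assumption}

We write $\gamma^\Lambda_{t,s}$ for the solution of \eqref{ode} on
$\cA_\Lambda$ with generator $\cL_\Lambda(t)$.

\subsection{Existence of the dynamics of a finite system}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Let $\cL(t)$, $t\in[0,T]$, be a norm-continuous family of bounded operators
on a unital $C^*$-algebra $\cA$. Suppose that, for all $t$ and $n$, the map
$\cL=\cL(t)\otimes\id_{M_n}$ satisfies
\begin{equation}\label{diss}
\cL(\idty)=0,\qquad\cL(A^*)=\cL(A)^*,\qquad
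\cL(A^*)A+A^*\cL(A)\le\cL(A^*A)
\end{equation}
for all $A\in\cA\otimes M_n$. Then $\gamma_{t,s}$ is a norm-continuous
cocycle of unit preserving, completely positive contractions.
\end{theorem}

The theorem applies to $\cL_\Lambda(t)$. The two equalities in \eqref{diss}
are clear. In the inequality, the right side minus the left side is
$\sum_{Z\subset\Lambda}\sum_a[A,L_a]^*[A,L_a]\ge0$, where $L_a$ stands for
$L_a(t,Z)\otimes\idty_{M_n}$.

The idea of testing the generator on unitaries goes back to Lindblad's
treatment of constant generators \cite{Lin}. Here it replaces the Euler
products of \cite{NVZ,V}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\cL=\cL(t)$ and $h>0$. For a unitary $U\in\cA$, \eqref{diss} gives
\[
(U+h\cL U)^*(U+h\cL U)\le\idty+h\cL(U^*U)+h^2(\cL U)^*(\cL U)
\le(1+h^2\|\cL\|^2)\idty .
\]
By the Russo-Dye theorem, $\|\id+h\cL\|\le1+O(h^2)$. Hence
$A(t)=\gamma_{t,s}(A)$ satisfies
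\[
\|A(t+h)\|=\|(\id+h\cL(t))A(t)\|+o(h)\le\|A(t)\|+o(h).
\]
The Lipschitz function $\|A(t)\|$ thus has a non-positive derivative wherever
it is differentiable, so it is non-increasing. Therefore $\gamma_{t,s}$ is a
contraction. It fixes $\idty$ because $\cL(t)(\idty)=0$, and so it is
positive. The same argument on $\cA\otimes M_n$ shows that
$\gamma_{t,s}\otimes\id_{M_n}$ is positive. Continuity and the cocycle
property were noted in Section~\ref{sec:ode}.
\end{proof}

\begin{remark}
In \cite[Theorem~3]{V} the inequality in \eqref{diss} is displayed for $n=1$,
but the proof uses it for every $n$. It is also necessary for every $n$, as
one sees by differentiating the Schwarz inequality for
$\gamma_{t,s}\otimes\id_{M_n}$ at $t=s$.
\end{remark}

\subsection{Lieb-Robinson bounds}\label{sec:LR}

For $0\le s\le t$ put
$G(t,s)=C_\mu^{-1}\bigl(e^{\|\Psi\|_{t,\mu}C_\mu(t-s)}-1\bigr)$.

\begin{theorem}\label{thm:LR}
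Under Assumption~\ref{ass}, let $Y\subset\Lambda$ be finite sets,
$B\in\cA_Y$ and $0\le s\le t$. If $Y\subset\Lambda'\subset\Lambda$, then
\begin{equation}\label{cauchy}
\|\gamma^\Lambda_{t,s}(B)-\gamma^{\Lambda'}_{t,s}(B)\|
\le\|B\|\,G(t,s)\,D(\Lambda\setminus\Lambda',Y).
\end{equation}
If $X\subset\Gamma$ is finite and $\cK\in\cB_X$, then
\begin{equation}\label{LR}
\|\cK\gamma^\Lambda_{t,s}(B)\|
\le\|\cK\|_\cb\|B\|\bigl(|X\cap Y|+G(t,s)\,D(X,Y)\bigr).
\end{equation}
\end{theorem}

The weights in the proof satisfy a linear differential inequality on the
lattice. Comparison with such a linear system is familiar from Liggett's
construction of particle systems \cite[Section~I.3]{Lig}, and it is used for
Lieb-Robinson bounds in \cite{WH,BLPS}. Here the induction takes the place of
a comparison theorem.

\begin{proof}[Proof of Theorem \ref{thm:LR}]
Fix $Y$, an observable $B\in\cA_Y$ with $\|B\|=1$, and times $s\le T$. Let
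$J=\|\Psi\|_{T,\mu}$. For $t\in[s,T]$ write
$B_\Lambda(t)=\gamma^\Lambda_{t,s}(B)$ and
\[
p_x(t)=\chi_Y(x)+g(t)\sum_{y\in Y}F_\mu(x,y),\qquad
g(t)=\frac{e^{JC_\mu(t-s)}-1}{C_\mu},
\]
where $\chi_Y$ is the indicator function of $Y$. Since $g'=J(1+C_\mu g)$,
inequality \eqref{conv} gives
\begin{equation}\label{super}
J\sum_{z\in\Gamma}F_\mu(x,z)\,p_z(t)
\le J\bigl(1+C_\mu g(t)\bigr)\sum_{y\in Y}F_\mu(x,y)=p_x'(t).
\end{equation}
We prove, by induction on the size of the finite set $\Lambda\supset Y$, that
for all $t\in[s,T]$
\begin{align}
\|B_\Lambda(t)-B_{\Lambda'}(t)\|&\le\sum_{x\in\Lambda\setminus\Lambda'}p_x(t)
&&\text{for }Y\subset\Lambda'\subset\Lambda,\tag{a}\label{a}\\
\|\cK B_\Lambda(t)\|&\le\|\cK\|_\cb\sum_{x\in X\cap\Lambda}p_x(t)
&&\text{for finite }X\subset\Gamma,\ \cK\in\cB_X.\tag{b}\label{b}
\end{align}
At $t=T$ these imply \eqref{cauchy} and \eqref{LR}.

\smallskip
\emph{Statement \eqref{b} in smaller volumes implies \eqref{a} in $\Lambda$.}
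There is nothing to prove if $\Lambda'=\Lambda$, and this covers the initial
case $\Lambda=Y$. Otherwise \eqref{b} is available in $\Lambda'$. The
difference $f=B_\Lambda-B_{\Lambda'}$ satisfies $f(s)=0$ and
$f'=\cL_\Lambda f+R$, with the continuous source
\[
R(r)=\cL_\Lambda(r)B_{\Lambda'}(r)-\frac{d}{dr}B_{\Lambda'}(r)
=\sum_{Z\subset\Lambda,\ Z\not\subset\Lambda'}\Psi_Z(r)B_{\Lambda'}(r).
\]
Every $Z$ in this sum contains a site $x\in\Lambda\setminus\Lambda'$. Apply
\eqref{b} in $\Lambda'$ to $\cK=\Psi_Z(r)$, and then use \eqref{decay} and
\eqref{super}:
\begin{equation}\label{step}
\begin{split}
\|R(r)\|&\le\sum_{x\in\Lambda\setminus\Lambda'}\ \sum_{Z\subset\Lambda,\ Z\ni x}
\|\Psi_Z(r)\|_\cb\sum_{z\in Z\cap\Lambda'}p_z(r)\\
&\le\sum_{x\in\Lambda\setminus\Lambda'}J\sum_{z\in\Lambda'}F_\mu(x,z)\,p_z(r)
\ \le\sum_{x\in\Lambda\setminus\Lambda'}p_x'(r).
\end{split}
\end{equation}
By \eqref{duhamel} and Theorem~\ref{thm:finite},
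$\|f(t)\|\le\int_s^t\|R(r)\|\,dr$. As $p_x(s)=0$ for $x\notin Y$, this proves
\eqref{a}.

\smallskip
\emph{Statement \eqref{a} in $\Lambda$ implies \eqref{b} in $\Lambda$.}
If $X$ meets $Y$, then the sum in \eqref{b} is at least $1$, while
$\|B_\Lambda(t)\|\le1$. If not, then $Y\subset\Lambda\setminus X$, and
$\cK B_{\Lambda\setminus X}(t)=0$ by \eqref{local}. Hence
\[
\|\cK B_\Lambda(t)\|
\le\|\cK\|_\cb\,\|B_\Lambda(t)-B_{\Lambda\setminus X}(t)\|
\le\|\cK\|_\cb\sum_{x\in X\cap\Lambda}p_x(t).\qedhere
\]
\end{proof}

For disjoint $X$ and $Y$, inequality \eqref{LR} implies \cite[Theorem~4]{V}.
Since $D(X,Y)\le\|F\|\min(|X|,|Y|)e^{-\mu d(X,Y)}$, it also gives
\[
\|\cK\gamma^\Lambda_{t,s}(B)\|\le
\frac{\|\cK\|_\cb\|B\|\,\|F\|}{C_\mu}\min(|X|,|Y|)\,e^{-\mu(d(X,Y)-v(t-s))},
\]
with the velocity $v=\|\Psi\|_{t,\mu}C_\mu/\mu$ of \cite{NVZ,V}. The proof
for a given $\Lambda$ involves only volumes inside $\Lambda$. For that volume
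one may therefore restrict \eqref{decay} to $x,y\in\Lambda$ and
$Z\subset\Lambda$.

\begin{remark}
The statement in \cite{V} omits both disjointness and the term $|X\cap Y|$,
and one of them is needed. Take $t=s$, a single qubit $X=Y$, $B=\sigma^3$ and
$\cK=i[\sigma^1,\cdot\,]$. The bound printed there then reads
$2\le2F(0)/C_\mu$. But \eqref{conv} with $x=y$ shows that $C_\mu>F(0)$
whenever $\Gamma$ has at least two sites.
\end{remark}

\subsection{Existence of the thermodynamic limit}\label{sec:limit}

\begin{theorem}\label{thm:limit}
Under Assumption~\ref{ass}, there is a cocycle $\gamma^\Gamma_{t,s}$,
$0\le s\le t$, of unit preserving completely positive maps on $\cA_\Gamma$,
strongly continuous in $(t,s)$, with the following property. For every
sequence of finite sets $\Lambda_n$ increasing to $\Gamma$ and every
$A\in\cA_\Gamma$,
\[
\lim_{n\to\infty}\|\gamma^{\Lambda_n}_{t,s}(A)-\gamma^\Gamma_{t,s}(A)\|=0,
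\]
uniformly for $s\le t$ in bounded intervals. The bounds \eqref{cauchy} and
\eqref{LR} remain valid for $\Lambda=\Gamma$, with $X$, $Y$ and $\Lambda'$
finite.
\end{theorem}

\begin{proof}
Let $Y$ be finite, $B\in\cA_Y$ and $0\le s\le t\le T$. If $n\ge m$ and
$\Lambda_m\supset Y$, then \eqref{cauchy} gives
\[
\|\gamma^{\Lambda_n}_{t,s}(B)-\gamma^{\Lambda_m}_{t,s}(B)\|
\le\|B\|\,G(T,0)\,D(\Gamma\setminus\Lambda_m,Y).
\]
The last factor is a tail of the convergent series
$D(\Gamma,Y)\le|Y|\,\|F\|$. Hence the continuous functions
$(t,s)\mapsto\gamma^{\Lambda_n}_{t,s}(B)$ converge uniformly to a continuous
limit. The maps $\gamma^{\Lambda_n}_{t,s}$ are unit preserving and completely
positive, so they are contractions on $\cA_\Gamma$. Since local observables
are dense, uniform convergence and continuity of the limit extend to every
$A\in\cA_\Gamma$. Call the limit $\gamma^\Gamma_{t,s}(A)$.

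Preservation of the unit and complete positivity pass to pointwise norm
limits. So does the cocycle identity, because products of strongly convergent
contractions converge strongly. Finally, put $\Lambda=\Lambda_n$ in
\eqref{cauchy} and \eqref{LR} and let $n\to\infty$. This gives both bounds for
$\Lambda=\Gamma$. The first holds for every finite $\Lambda'\supset Y$, so
every other exhausting sequence has the same limit.
\end{proof}

\begin{remark}
In \eqref{step} we always have $x\ne z$, so \eqref{decay} is needed only for
distinct sites. Thus single-site terms do not affect the bounds, as was shown
in \cite{RWW}.

More generally, let $M$ be a symmetric matrix on $\Gamma$ with non-negative
entries and bounded row sums. Suppose that
$\sum_{Z\ni x,z}\|\Psi_Z(r)\|_\cb\le M_{xz}$ for $x\ne z$ and $r\le T$. Then
$p(t)=e^{(t-s)M}\chi_Y$ lies in $\ell^1(\Gamma)$, increases from
$p(s)=\chi_Y$, and satisfies $p'=Mp$. The proofs of \eqref{a}, \eqref{b} and
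the existence of the limit go through with $M$ in place of $JF_\mu$. For
time-independent generators, the limit therefore exists as soon as
$\sup_x\sum_{Z\ni x}(|Z|-1)\|\Psi_Z\|_\cb<\infty$. This is an analogue of the
classical condition in \cite{Lig}.
\end{remark}

\end{document}
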